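\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\SP}{\mathcal{SP}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[$K$-theoretic $P$- and $Q$-functions and Schubert classes]
{A short proof that the $K$-theoretic factorial\\ $P$- and $Q$-functions represent Schubert classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ikeda and Naruse proved that their $K$-theoretic factorial $P$- and $Q$-functions
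represent the Schubert classes in the equivariant $K$-theory of the maximal isotropic
Grassmannians. We give a short proof, which treats types $B$, $C$ and $D$ at once.
Among the strict partitions of a given length, the largest one indexes a smooth Schubert
variety, and for this partition the defining sum has at most one nonzero term at each fixed point.
The other partitions of that length are reached by divided differences of type $A$,
which act on a single linear factor.
\end{abstract}

\maketitle

\section{Introduction}

The $Q$-functions of Schur \cite{Sc} entered Schubert calculus through the work of
Pragacz \cite{Pr} on the maximal isotropic Grassmannians. Their factorial versions,
studied by Ivanov \cite{Iv}, play the same role in equivariant cohomology \cite{Ik,EYD}.
In \cite{IN}, Ikeda and Naruse defined deformations $GP_\la(x|b)$ and $GQ_\la(x|b)$
depending on a parameter $\beta$, and identified them with the Schubert classes in
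equivariant $K$-theory. The purpose of this paper is to give a simpler proof of their theorem.

Let $X$ be one of the types $B,C,D$. Let $\G_n$ be $OG(n,2n+1)$, $LG(n)$ or $OG(n+1,2n+2)$
accordingly, with its maximal torus $T$. The Schubert varieties $\Omega_\la$ and the
$T$-fixed points $e_\mu$ are indexed by the set $\SP(n)$ of strict partitions with parts
at most $n$. We write $GX_\la(x|b)$ for the function of type $X$ (Def.~\ref{def:GX}), and
$b_\mu$ for the value of $x$ attached to $\mu$ (\S\ref{ssec:loc}).
The theorem has a geometric form and an algebraic form.

\begin{thm}[{\cite[Thm.~1.1]{IN}}]\label{thm:geom}
Let $\la,\mu\in\SP(n)$. Under the specialization $\beta=-1$, $b_k=1-e^{t_k}$,
the restriction of $[\OO_{\Omega_\la}]_T$ to $e_\mu$ equals $GX_\la(b_\mu|b)$.
\end{thm}

\begin{thm}[{\cite[Thm.~7.1]{IN}}]\label{thm:alg}
Let $\beta$ be an indeterminate. The functions $\psi_\la:\mu\mapsto GX_\la(b_\mu|b)$,
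where $\la$ and $\mu$ run over all strict partitions, form a family of Schubert classes
in the sense of Def.~\ref{def:Schubert}.
\end{thm}

The proof in \cite{IN} checks a divided difference equation for every simple root.
The work lies at the end of the Dynkin diagram, where the reflection changes the
number of variables $x_k$. It involves a case analysis of the defining sum and two rational
identities proved by induction. In type $D$ it also involves a factorization theorem and an
expansion in the non-equivariant functions.

Our idea is to avoid this end of the diagram by keeping the length $r$ of $\la$ fixed.
The largest partition of length $r$ in $\SP(n)$ is
$$\sigma_r=(n,n-1,\ldots,n-r+1).$$
Its Schubert variety is a smaller isotropic Grassmannian, so its class restricts to a product
of conormal factors. The sum $GX_{\sigma_r}(b_\mu|b)$ collapses to the same product.
Every other $\la$ of length $r$ is obtained from $\sigma_r$ by shortening rows
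without emptying them. Each such step is a divided difference which deletes one factor
$x_k\oplus b_i$ from every term of the sum. This proves Thm.~\ref{thm:geom}, with no summation
identity and no separate treatment of the three types. Thm.~\ref{thm:alg} then follows by homogeneity.

Besides standard facts on Schubert cells, the argument quotes two general results,
the Koszul formula and Demazure's formula. Neither concerns $GX_\la$, and the second is
also the geometric input of \cite{IN}. From \cite{IN} we assume only the definitions.

\subsection{Organization}
Sections \ref{sec:GX} and \ref{sec:GKM} contain the definitions and the elementary facts that go with them.
Section \ref{sec:two} contains the two computations on which the proof rests.
In Section \ref{sec:geom} we prove both theorems and deduce the surjection onto
$K_T(\G_n)$ of \cite[Thm.~8.3]{IN}.
Section \ref{sec:free} is a supplement, not needed for the above. It gives a short proof of
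Thm.~\ref{thm:alg} that uses no geometry and quotes nothing.

\subsection{Related works}
Descending from a product formula by divided differences is the method of Lascoux and
Sch\"utzenberger \cite{LS}. Knutson and Tao \cite{KT} applied it to the ordinary Grassmannian
with the left operators used here. For the cohomology of symplectic Grassmannians,
left operators were used by Ikeda and Matsumura \cite{IM}.
Closest in spirit to our argument is the work of Tamvakis \cite{Ta}. He starts from the longest elements
in certain classes of signed permutations, and extends raising operator formulas in cohomology by left
divided differences, with those of type $A$ playing a special part.

Another route to the $K$-theory classes is to push forward from Kazarian's resolutions along a tower
of projective bundles. This was done by Hudson, Ikeda, Matsumura and Naruse \cite{HIMN} in types
$B$ and $C$, and by Anderson \cite{An} in all classical types. It leads to Pfaffian formulas,
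which must then be compared with the sum that defines $GX_\la$.
The recent paper \cite{BIIY} gives a fermionic construction of the functions and quotes their divided
difference equations from \cite{IN}.

The individual steps of our proof have precedents. Lemmas \ref{lem:basic}, \ref{lem:GKM} and
\ref{lem:lower} occur in essence in \cite{IN}, and we include their short proofs.
Lemma \ref{lem:top} uses the mechanism of the vanishing property \cite{Iv}, \cite[Prop.~7.1]{IN}.
Our contribution is the choice of one smooth starting point for each length, which makes these easy
steps sufficient, together with the reduction to a single box in \S\ref{sec:free}.

\section{The polynomials $GX_\la(x|b)$}\label{sec:GX}

In this section we recall the polynomials, in a notation common to the three types.

\subsection{Definition}
Put
$$x\oplus y=x+y+\beta xy,\qquad \bar x=\frac{-x}{1+\beta x},\qquad x\ominus y=x\oplus\bar y=\frac{x-y}{1+\beta y}.$$
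The operation $\oplus$ is commutative and associative, and $x\oplus\bar x=0$.
The type enters through the following data:
$$
\begin{array}{c|ccc}
X&B&C&D\\\hline
c(z)&z&z\oplus z&1\\
\ep&0&0&1
\end{array}
$$
For $a\geq1$ let
$$f_a(z)=c(z)\,(z\oplus b_1)\cdots(z\oplus b_{a-1}).$$
Let $\SP$ be the set of strict partitions. For $\la=(\la_1>\cdots>\la_r>0)$ in $\SP$ we always
write $a_p=\la_p+\ep$. In type $D$ the number $d$ of variables of $GX_\la$ is taken to be even.

\begin{Def}[{\cite[Def.~2.1 and \S6.1]{IN}}]\label{def:GX}
Set
\begin{equation}\label{eq:GX}
GX_\la(x_1,\ldots,x_d|b)=\sum_{k_1,\ldots,k_r}\ \prod_{p=1}^r
\Biggl(f_{a_p}(x_{k_p})\prod_{j\neq k_1,\ldots,k_p}\frac{x_{k_p}\oplus x_j}{x_{k_p}\ominus x_j}\Biggr),
\end{equation}
where the sum is over the sequences of $r$ distinct elements of $\{1,\ldots,d\}$.
\end{Def}

This is the sum over $S_d$ in \cite{IN}, with equal terms collected. In the notation used there,
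$GB_\la=GP_\la(x|0,b)$, $GC_\la=GQ_\la(x|b)$ and $GD_\la=GP_\la(x|b)$.

\subsection{Cancellation and stability}
Let $G\Gamma_d^X$ be the ring of symmetric polynomials $F$ in $\Z[\beta][x_1,\ldots,x_d]$ such that
\begin{equation}\label{eq:cancel}
F(\ldots,t,\bar t\,)=F(\ldots,0,0),\qquad F(\ldots,t)\equiv F(\ldots,0)\pmod{c(t)}.
\end{equation}
The second condition is a restriction only in type $C$.
We use the grading $\deg x_k=\deg b_k=1$, $\deg\beta=-1$.

\begin{lem}\label{lem:basic}
$GX_\la(x_1,\ldots,x_d|b)$ lies in $\Z[b]\otimes G\Gamma^X_d$ and is homogeneous of degree $|\la|$.
It is unchanged when zeros are appended to the variables (in pairs, in type $D$).
\end{lem}

{\it Proof.} Symmetry and homogeneity are clear. Multiplying \eqref{eq:GX} by
$\Delta=\prod_{j<k}(x_j-x_k)$ gives an alternating polynomial, so \eqref{eq:GX} is a polynomial.

Append two variables $t,\bar t$. A term in which one of them occurs among the $x_{k_p}$ contains the factor
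$t\oplus\bar t=0$. In the other terms the new factors cancel in pairs. So the sum is unchanged.

In types $B$ and $C$, append one variable $t$. A term in which $t$ occurs among the $x_{k_p}$ contains
the factor $c(t)$. The other terms acquire the factors
$$\frac{x_{k_p}\oplus t}{x_{k_p}\ominus t}=1+(t\oplus t)\,\frac{1+\beta x_{k_p}}{x_{k_p}-t}.$$
Since $c(t)$ divides $t\oplus t$ and is prime to $\Delta$, the sum is unchanged modulo $c(t)$. \qed

\section{GKM ring and localization}\label{sec:GKM}

In this section we recall the notions that appear in Thm.~\ref{thm:alg}.

\subsection{Roots and strict partitions}
The positive roots are $t_j\pm t_i$ $(j>i\geq1)$, together with $t_i$ in type $B$ and $2t_i$ in type $C$.
The simple roots are $\alpha_i=t_{i+1}-t_i$ $(i\geq1)$ and one more, namely
$\alpha_0=t_1$, $\alpha_0=2t_1$ or $\alpha_{\hat1}=t_1+t_2$ for $X=B,C,D$ respectively.
We write $s_\alpha$ for the reflection in $\alpha$, and $s_i=s_{\alpha_i}$.

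Let $\R=\Z[\beta][\,b_k,(1+\beta b_k)^{-1}:k\geq1]$. Define $e:\bigoplus\Z t_k\to\R$ by
$e(t_k)=b_k$ and $e(\alpha+\gamma)=e(\alpha)\oplus e(\gamma)$.
The signed permutations of the $t_k$ act on the $\Z[\beta]$-algebra $\R$ by $w(e(\alpha))=e(w\alpha)$.

For a finite subset $M$ of $\N=\{1,2,\ldots\}$, put
$$\tau_k(M)=-t_k\quad(k\in M),\qquad\tau_k(M)=t_k\quad(k\notin M).$$
Signed permutations act on the sets $\{\tau_k(M)\}_{k\ge1}$, and hence on the subsets $M$.
The reflection in $t_j-t_i$ exchanges $i$ and $j$. The reflection in $t_j+t_i$ adds or removes the pair $\{i,j\}$
if $M$ contains neither or both of its elements, and fixes $M$ otherwise.
The reflection in $t_i$ adds or removes $i$.

For $\mu\in\SP$ let $M_\mu$ be the set of the numbers $\mu_p+\ep$, with $1$ adjoined
if $X=D$ and $\mu$ has odd length. This identifies $\SP$ with the set of finite subsets of $\N$
(of even size, in type $D$), and gives the action of the Weyl group on $\SP$ used in \cite[\S4]{IN}.
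We write $s_i\la<\la$ if $s_i$ removes a box from $\la$. For $i\geq1$ this means
$M_\la\cap\{i,i+1\}=\{i+1\}$. For $i=0$ it means $1\in M_\la$, and for $i=\hat1$ it means $1,2\in M_\la$.

\subsection{Schubert classes}
For a function $\psi$ on $\SP$ with values in the fraction field of $\R$, put
\begin{equation}\label{eq:pi}
(w\psi)(\mu)=w\bigl(\psi(w^{-1}\mu)\bigr),\qquad
\pi_i\psi=\frac{s_i\psi-(1+\beta e(\alpha_i))\psi}{e(\alpha_i)}.
\end{equation}
Thus $\pi_i\psi=-\beta\psi$ if and only if $s_i\psi=\psi$. The {\it GKM ring} $\Psi$ consists of the
functions $\psi:\SP\to\R$ with $\psi(s_\alpha\mu)\equiv\psi(\mu)\pmod{e(\alpha)}$ for all $\mu$ and all
positive roots $\alpha$.

\begin{Def}[{\cite[Def.~5.2]{IN}}]\label{def:Schubert}
Elements $\psi_\la\in\Psi$ $(\la\in\SP)$ form a {\rm family of Schubert classes} if
$\psi_\la(\emptyset)=\delta_{\la,\emptyset}$ and, for every simple root $\alpha_i$,
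\begin{equation}\label{eq:dd}
\pi_i\psi_\la=\begin{cases}\psi_{s_i\la}&\mbox{if }s_i\la<\la,\\-\beta\psi_\la&\mbox{otherwise.}\end{cases}
\end{equation}
\end{Def}

\subsection{Localization}\label{ssec:loc}
Let $b_\mu$ be the sequence $(\bar b_m)_{m\in M_\mu}$ followed by zeros. From now on
$$\psi_\la(\mu)=GX_\la(b_\mu|b)\in\R,$$
so that $\psi_\la$ is the function $\Phi(GX_\la(x|b))$ of \cite{IN}.
By Lemma \ref{lem:basic} we may omit the zeros. Therefore
\begin{equation}\label{eq:psi}
\psi_\la(\mu)=\sum_{m_1,\ldots,m_r}\ \prod_{p=1}^r
\Biggl(f_{a_p}(\bar b_{m_p})\prod_{k\in M_\mu\setminus\{m_1,\ldots,m_p\}}
\frac{\bar b_{m_p}\oplus\bar b_k}{\bar b_{m_p}\oplus b_k}\Biggr),
\end{equation}
summed over the sequences of distinct elements of $M_\mu$. In particular
$\psi_\la(\emptyset)=\delta_{\la,\emptyset}$.

\begin{lem}\label{lem:GKM}
Let $F\in\R\otimes_{\Z[\beta]}G\Gamma_d^X$, and let $\alpha$ be a positive root.
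If $M_\mu$ and $M_{s_\alpha\mu}$ have at most $d$ elements, then
$F(b_{s_\alpha\mu})\equiv F(b_\mu)\pmod{e(\alpha)}$. In particular $\psi_\la\in\Psi$.
\end{lem}

{\it Proof.} Suppose $s_\alpha\mu\neq\mu$, and work modulo $e(\alpha)$. Up to order, one of the two sequences
is obtained from the other as follows. If $\alpha=t_j-t_i$, then $\bar b_i$ is replaced by
$\bar b_j\equiv\bar b_i$. If $\alpha=t_j+t_i$, then two zeros are replaced by $\bar b_i$ and $\bar b_j\equiv b_i$.
If $\alpha$ is $t_i$ or $2t_i$, then a zero is replaced by $\bar b_i$, and $c(\bar b_i)=e(-\alpha)\equiv0$.
Now apply \eqref{eq:cancel}. \qed

\section{Two computations}\label{sec:two}

In this section we shorten a row of $\la$, and we evaluate $\psi_{\sigma_r}$.

\begin{lem}\label{lem:lower}
Let $\la\in\SP$ have a part $\la_p\geq2$ such that $\la_p-1$ is not a part, and put $i=a_p-1$.
Then $s_i\la$ is obtained from $\la$ by lowering $\la_p$ by one, and $\pi_i\psi_\la=\psi_{s_i\la}$.
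\end{lem}

{\it Proof.} We have $i\geq1+\ep$ and $M_\la\cap\{i,i+1\}=\{i+1\}$, which gives the first claim.
Since $s_i$ carries $b_{s_i\mu}$ to a rearrangement of $b_\mu$, we have
$(s_i\psi_\la)(\mu)=GX_\la(b_\mu|s_ib)$. So we may apply $\pi_i$ to the parameters $b$ in \eqref{eq:GX},
keeping $x$ fixed. Every $f_a$ with $a\neq i+1$ is symmetric in $b_i,b_{i+1}$, and
$f_{i+1}(z)=f_i(z)(z\oplus b_i)$. From $z\oplus b_{i+1}=(z\oplus b_i)\oplus e(\alpha_i)$ we get
\begin{equation}\label{eq:one}
\pi_i(z\oplus b_i)=1.
\end{equation}
Hence $\pi_i$ replaces $f_{i+1}$ by $f_i$ in each term. \qed

\bigskip

Put $N=n+\ep$. Then $\mu\in\SP(n)$ if and only if $M_\mu\subset\{1,\ldots,N\}$.

\begin{lem}\label{lem:top}
Let $0\leq r\leq n$, $A=\{N-r+1,\ldots,N\}$ and $\mu\in\SP(n)$. If $A\not\subset M_\mu$, then
$\psi_{\sigma_r}(\mu)=0$. If $A\subset M_\mu$, then
\begin{equation}\label{eq:top}
\psi_{\sigma_r}(\mu)=\prod_{a\in A}\Bigl(c(\bar b_a)\prod_{k<a}\bigl(\bar b_a\oplus e(\tau_k(M_\mu))\bigr)\Bigr).
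\end{equation}
\end{lem}

{\it Proof.} We have $f_a(\bar b_m)=0$ for $m<a$. So a nonzero term of \eqref{eq:psi} has
$m_p\geq a_p=N+1-p$ for all $p$. The $m_p$ are distinct and at most $N$, so $m_p=a_p$ for all $p$.
This term is present only if $A\subset M_\mu$, and then it equals
$$\prod_{a\in A}\Biggl(c(\bar b_a)\prod_{k<a}(\bar b_a\oplus b_k)
\prod_{k<a,\ k\in M_\mu}\frac{\bar b_a\oplus\bar b_k}{\bar b_a\oplus b_k}\Biggr).$$
The last product changes $b_k$ into $\bar b_k$ for $k\in M_\mu$, which gives \eqref{eq:top}. \qed

\section{Equivariant $K$-theory and proofs of the theorems}\label{sec:geom}

In this section we compare the two lemmas with their geometric counterparts.

\subsection{Schubert varieties}
Let $G$ be the complex group $SO(2N+1)$, $Sp(2N)$ or $SO(2N)$ for $X=B,C,D$.
Let $V$ be its defining representation, with $T$-weight lines $V_{\pm t_k}$ $(1\leq k\leq N)$, and also
$V_0$ in type $B$. Let $B_-\supset T$ be the Borel subgroup whose roots are negative.
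The variety $\G_n$ is the $G$-orbit of the maximal isotropic subspace $\bigoplus_kV_{t_k}$.
Its $T$-fixed points are
$$e_\mu=\bigoplus_{k=1}^NV_{\tau_k},\qquad\tau_k=\tau_k(M_\mu),\quad\mu\in\SP(n).$$
The cotangent weights at $e_\mu$ are
\begin{equation}\label{eq:weights}
\tau_a+\tau_k\ \ (k<a\leq N),\quad\mbox{and also}\quad
\tau_a\ \mbox{(type $B$)}\ \mbox{ or }\ 2\tau_a\ \mbox{(type $C$)}\ \ (a\leq N).
\end{equation}
The varieties $\Omega_\la=\overline{B_-e_\la}$ are all the irreducible closed $B_-$-stable subvarieties,
and $e_\mu\in\Omega_\la$ if and only if $\la\subset\mu$.

We specialize $\R$ to $R(T)=\Z[e^{\pm t_1},\ldots,e^{\pm t_N}]$ by $\beta=-1$, $b_k=1-e^{t_k}$ for $k\leq N$,
and $b_k=0$ for $k>N$. Then $e(\alpha)=1-e^\alpha$ for every weight $\alpha$ of $T$.
For $\la,\mu\in\SP(n)$, the element $\psi_\la(\mu)$ involves only $\beta$ and $b_1,\ldots,b_N$.

Let $\xi_\la(\mu)\in R(T)$ be the restriction of $[\OO_{\Omega_\la}]_T$ to $e_\mu$.
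We use the following two facts.

\medskip\noindent
{\it Koszul formula} (\cite[\S5.4]{CG}). Let $Y\subset\G_n$ be a smooth closed $T$-stable subvariety.
The restriction of $[\OO_Y]_T$ to $e_\mu$ is zero if $e_\mu\notin Y$. Otherwise it is
$\prod_\gamma(1-e^\gamma)$, where $\gamma$ runs over the conormal weights of $Y$ at $e_\mu$.

\medskip\noindent
{\it Demazure's formula} (\cite{De,KK}; for this left-handed form, valid on every $G/P$, see \cite[\S5]{MNS}).
For each simple root $\alpha_i$ of $G$,
\begin{equation}\label{eq:Dem}
\frac{\xi_\la-e^{-\alpha_i}s_i\xi_\la}{1-e^{-\alpha_i}}
=\begin{cases}\xi_{s_i\la}&\mbox{if }s_i\la<\la,\\\xi_\la&\mbox{otherwise.}\end{cases}
\end{equation}
Here $s_i$ acts as in \eqref{eq:pi}, so the left-hand side is $\pi_i\xi_\la$ with $\beta=-1$.

\subsection{Proof of Thm.~\ref{thm:geom}}
Fix $r$ with $0\le r\le n$. We show that $\xi_\la=\psi_\la$ on $\SP(n)$ for all $\la\in\SP(n)$ of length $r$,
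by descending induction on $|\la|$.

First let $\la=\sigma_r$. With $A$ as in Lemma \ref{lem:top}, the isotropic subspace
$E=\bigoplus_{a\in A}V_{-t_a}$ is $B_-$-stable. Consider
$$Y=\{L\in\G_n\;|\;L\supset E\}.$$
This is the maximal isotropic Grassmannian of $E^\perp/E$ (one component of it, in type $D$).
So $Y$ is smooth, irreducible and $B_-$-stable. It contains $e_\mu$ if and only if $A\subset M_\mu$,
that is, $\sigma_r\subset\mu$. Hence $Y=\Omega_{\sigma_r}$.
At such a point the cotangent weights of $Y$ are the weights \eqref{eq:weights} with $a\leq N-r$.
So the conormal weights are those with $a\in A$, and for these $\tau_a=-t_a$.
The Koszul formula now gives exactly the product \eqref{eq:top}. Thus $\xi_{\sigma_r}=\psi_{\sigma_r}$.

Next let $\la\neq\sigma_r$, and let $p$ be the first index with $\la_p<n+1-p$. Raising $\la_p$ by one gives
$\nu\in\SP(n)$, again of length $r$. Put $i=\la_p+\ep$, so that $1\le i<N$ and $\la=s_i\nu<\nu$.
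By \eqref{eq:Dem}, the inductive hypothesis and Lemma \ref{lem:lower},
$$\xi_\la=\pi_i\xi_\nu=\pi_i\psi_\nu=\psi_\la.\eqno{\square}$$

\begin{example}
For $LG(3)$ and $r=2$, the variety $\Omega_{(3,2)}$ is a projective line, and the induction runs
$(3,2)\xrightarrow{\pi_1}(3,1)\xrightarrow{\pi_2}(2,1)$. The operator $\pi_0$ is never applied.
\end{example}

\subsection{Proof of Thm.~\ref{thm:alg}}
We saw in \S\ref{ssec:loc} that $\psi_\la\in\Psi$ and $\psi_\la(\emptyset)=\delta_{\la,\emptyset}$.
Fix $\la,\mu$ and $i$. Evaluate both sides of \eqref{eq:dd} at $\mu$, multiply by $e(\alpha_i)$, and let
$g(\beta,b)\in\R$ be the difference. Choose $n$ so large that $\la,\mu\in\SP(n)$ and $\alpha_i$ is a root of $G$.
Then $g(-1,b)=0$ by Thm.~\ref{thm:geom} and \eqref{eq:Dem}. By Lemma \ref{lem:basic}, $g$ is homogeneous of
degree $|\la|$. Hence $g(\beta,b)=(-\beta)^{-|\la|}g(-1,-\beta b)=0$. \qed

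\subsection{The surjection onto $K_T(\G_n)$}
For the next statement we also use, as in \cite{IN}, the standard description of $K_T(\G_n)$
(\cite{KK}, \cite[\S5]{VV}). The classes $[\OO_{\Omega_\la}]_T$ form an $R(T)$-basis.
Restriction to the fixed points identifies $K_T(\G_n)$ with the ring of functions
$\psi:\SP(n)\to R(T)$ such that $1-e^\alpha$ divides $\psi(s_\alpha\mu)-\psi(\mu)$ for all $\mu$ and all positive
roots $\alpha$ of $G$.

\begin{cor}[{cf.\ \cite[Thm.~8.3]{IN}}]\label{cor:surj}
Let $d\geq n$, with $d$ even in type $D$. There is a surjective homomorphism of $R(T)$-algebras
$$R(T)\otimes_{\Z[\beta]}G\Gamma_d^X\longrightarrow K_T(\G_n)$$
which maps $GX_\la(x_1,\ldots,x_d|b)$ to $[\OO_{\Omega_\la}]_T$ for $\la\in\SP(n)$, and to zero for all other $\la$.
\end{cor}

{\it Proof.} We have $|M_\mu|\leq d$ for $\mu\in\SP(n)$. By Lemma \ref{lem:GKM}, the map
$F\mapsto(F(b_\mu))_{\mu}$ is a homomorphism into $K_T(\G_n)$.
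Thm.~\ref{thm:geom} gives the image of $GX_\la$ for $\la\in\SP(n)$, and hence surjectivity.
If $\la_1>n$, then $f_{a_1}(\bar b_m)=0$ for all $m\leq N$, so \eqref{eq:psi} vanishes on $\SP(n)$. \qed

\begin{rmk}
In type $D$ with $n$ odd, $b_\mu$ can have $n+1$ nonzero entries, and we use at least $n+1$ variables.
The statement in \cite{IN} uses $GD_\la(x_1,\ldots,x_n,0|b)$ in this case, and needs this correction.
Indeed, for $n=1$ and $b_3=0$, these polynomials for $\la=(1)$ and $\la=(3)$ are $x_1$ and
$x_1(x_1\oplus b_1)(x_1\oplus b_2)$. A homomorphism sending the first to $[\OO_{\Omega_{(1)}}]_T$
sends the second to a class whose restriction to $e_{(1)}$ is
$(\bar b_1\oplus\bar b_2)\,\bar b_1\bar b_2\neq0$.
\end{rmk}

\section{Supplement: Thm.~\ref{thm:alg} without geometry}\label{sec:free}

Thm.~\ref{thm:alg} is an algebraic statement, and one may want an algebraic proof.
In this section we prove \eqref{eq:dd} directly. The point is that adding a row commutes with all but one of
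the reflections $s_0,s_1,\ldots$, so the end of the Dynkin diagram sees only one box.

\subsection{Row operators}
Consider functions $\phi$ from the set of {\it all\/} finite subsets of $\N$ to the fraction field of $\R$.
In every type, all signed permutations act on them by \eqref{eq:pi}, including the sign change $s_0$ of $t_1$.
For $a\geq1$ define
$$(C_a\phi)(M)=\sum_{m\in M}f_a(\bar b_m)\prod_{k\in M\setminus\{m\}}
\frac{\bar b_m\oplus\bar b_k}{\bar b_m\oplus b_k}\cdot\phi(M\setminus\{m\}).$$
For $A=\{a_1>\cdots>a_r\}$ put $\phi_A=C_{a_1}\cdots C_{a_r}1$.
By \eqref{eq:psi}, $\psi_\la(\mu)=\phi_A(M_\mu)$ when $a_p=\la_p+\ep$.

\begin{lem}\label{lem:comm}
{\rm(1)} If $i\geq0$ and $a\neq i+1$, then $s_i$ commutes with $C_a$.

{\rm(2)} If $i\geq1$ and $s_i\phi=\phi$, then $\pi_iC_{i+1}\phi=C_i\phi$, and $s_i$ fixes $C_{i+1}C_i\phi$.
\end{lem}

{\it Proof.} For $i\geq1$, relabeling the indices shows that $s_iC_as_i$ is obtained from $C_a$ by exchanging
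$b_i$ and $b_{i+1}$ in the coefficients of $f_a$. This gives (1) for $i\geq1$ and, by \eqref{eq:one}, the first part of (2).

Let $i=0$ and $a\geq2$. The term $m=1$ of $(C_a\phi)(M)$ is zero. In any other term, the coefficient of
$\phi(M\setminus\{m\})$ depends on $b_1$, and on whether $1\in M$, only through the factor
$\bar b_m\oplus e(\tau_1(M))$. The function $M\mapsto e(\tau_1(M))$ is fixed by $s_0$. This completes (1).

In $(C_{i+1}C_i\phi)(M)$, combine the two terms that remove $m$ and $m'$ in either order, and put
$u=\bar b_m$, $v=\bar b_{m'}$. Since
$$\frac{u\oplus b_i}{u\ominus v}+\frac{v\oplus b_i}{v\ominus u}=1,$$
their sum is
$$f_i(u)f_i(v)(u\oplus v)\prod_{k\in M\setminus\{m,m'\}}
\frac{(u\oplus\bar b_k)(v\oplus\bar b_k)}{(u\oplus b_k)(v\oplus b_k)}\cdot\phi(M\setminus\{m,m'\}).$$
The polynomial $f_i$ involves neither $b_i$ nor $b_{i+1}$, so relabeling proves the invariance. \qed

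\bigskip

Let $i\geq1$. By (1), $\pi_i$ commutes with the $C_a$ for $a>i+1$, and the $C_a$ with $a\leq i$ preserve
$s_i$-invariance. So (2) gives
\begin{equation}\label{eq:A}
\pi_i\phi_A=\begin{cases}\phi_{s_iA}&\mbox{if }A\cap\{i,i+1\}=\{i+1\},\\-\beta\phi_A&\mbox{otherwise.}\end{cases}
\end{equation}
By (1) we also have $s_0\phi_A=\phi_A$ whenever $1\notin A$.

\subsection{One box}
The next lemma is a form of \cite[Lemma 2.2]{IN}. We prove it by the partial fraction expansion familiar from
Hall--Littlewood functions \cite[III.2]{Mac}.

\begin{lem}\label{lem:box}
In types $B$ and $C$, $(C_11)(M)$ is the $\oplus$-sum of the $c(\bar b_m)$ over $m\in M$.
In type $D$, $(C_11)(M)=1$ if $|M|$ is odd.
\end{lem}

{\it Proof.} For $m\in M$ put $u_m=1+\beta\bar b_m$ and
$g_m=\prod_{k\in M\setminus\{m\}}(\bar b_m\oplus\bar b_k)/(\bar b_m\oplus b_k)$. Let $P=\prod_m u_m$. Then
$$\prod_{m\in M}\frac{u_m(zu_m-1)}{z-u_m}=1+\sum_{m\in M}\frac{(u_m^2-1)\,z}{z-u_m}\,g_m,$$
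because both sides are bounded at $z=\infty$, have the same simple poles and residues, and equal $1$ at $z=0$.
Taking $z=-1$ and $z=\infty$ gives
$$\sum(u_m-1)g_m=P-1,\qquad\sum(u_m^2-1)g_m=P^2-1.$$
As $1+\beta(x\oplus y)=(1+\beta x)(1+\beta y)$, these are the claims in types $B$ and $C$.
If $|M|$ is odd, then $z=1$ gives $\sum(u_m+1)g_m=P+1$. Hence $\sum g_m=1$. \qed

\subsection{Proof of \eqref{eq:dd}}
In types $B$ and $C$ we have $\psi_\la=\phi_{M_\la}$, and only the case $i=0$, $1\in M_\la$ remains.
By Lemma \ref{lem:box}, $h=C_11$ satisfies $s_0h=h\oplus c(b_1)=h\oplus e(\alpha_0)$, that is, $\pi_0h=1$.
Since $\pi_0$ commutes with $C_a$ for $a\geq2$, it follows that $\pi_0\phi_A=\phi_{A\setminus\{1\}}$ whenever $1\in A$.

In type $D$, let $\phi'_A(M)=\phi_A(M)$ if $|M|-|A|$ is even, and $\phi'_A(M)=0$ otherwise.
The $\phi'_A$ still satisfy \eqref{eq:A}. If $1\notin A$, then Lemma \ref{lem:box} gives
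$\phi_{A\cup\{1\}}(M)=\phi_A(M)$ whenever $|M|-|A|$ is odd. This has two consequences.
First, $\psi_\la=\phi'_{M_\la}$ on the sets of even size, so \eqref{eq:dd} holds for $i\geq1$.
Second, together with $s_0\phi_A=\phi_A$, it gives $s_0\phi'_A=\phi'_{A\cup\{1\}}$.
Thus $s_0\phi'_A=\phi'_{s_0A}$ for every $A$.
Since $s_0\alpha_1=\alpha_{\hat1}$, we have $s_{\hat1}=s_0s_1s_0$ and $\pi_{\hat1}=s_0\pi_1s_0$. Therefore, by \eqref{eq:A},
$$\pi_{\hat1}\phi'_A=s_0\pi_1\phi'_{s_0A}=
\begin{cases}\phi'_{s_{\hat1}A}&\mbox{if }1,2\in A,\\-\beta\phi'_A&\mbox{otherwise.}\end{cases}$$
This is \eqref{eq:dd} for $i=\hat1$. With \S\ref{ssec:loc}, it proves Thm.~\ref{thm:alg}. \qed

\end{document}
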